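\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\diam}{diam}

\title{\sc Rectangular Shrinking Targets on Carpets:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allen, Jordan and Ward gave a formula for the Hausdorff dimension of the set of points of a self-similar carpet whose orbits enter shrinking rectangles infinitely often. We reduce this problem to a half-page counting argument about product sets of digits. In its stated generality the formula turns out to be false, and we give a counterexample. We prove a corrected formula for every centre and all shrinking rates, with no added hypothesis. The same argument shows that the original formula is always exact for grid approximations of the rectangles, and that it is exact for the rectangles themselves under any one of several mild conditions.
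\end{abstract}

\section{Introduction}

Given a map $T:X\to X$ of a metric space and a sequence of small sets $R_n\subseteq X$, the \emph{shrinking target problem} asks for the size of
\[
\{x\in X: T^nx\in R_n \text{ for infinitely many } n\}.
\]
The study of the Hausdorff dimension of such sets goes back to Hill and Velani \cite{HV}. For targets which are balls, see \cite{AB} for self-conformal sets, \cite{BR} for Bedford--McMullen carpets, and the survey \cite{HHL}.

Rectangular targets in products of Cantor sets were treated by Wang and Wu \cite{WW}. On a general self-similar carpet the answer depends on the centre of the rectangles. Daviaud \cite{D} found it for centres typical for an ergodic measure, using a mass transference principle. Independently, Allen, Jordan and Ward \cite[Theorem 2.6]{AJW} stated a formula, $\limsup s_n$, for all centres and all shrinking rates. (Our references to \cite{AJW} are to the arXiv version of October 2025.)

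The purpose of this paper is to give a simpler proof of that theorem. Its statement first needs a repair, as the following example shows. The notation is explained in \S\ref{setting} and \S\ref{general}.

\begin{theorem}\label{example}
Let $\Lambda$ be the base $3$ carpet with digits $\{(0,0),(0,1),(0,2),(1,2),(2,2)\}$, and let $(z,w)=(0,\sum_{k\ge1}2\cdot3^{-4^k})$. Let $\xi(n)=\min\{4^k:k\ge1,\ 4^k\ge n\}$ and $\lambda(n)=\xi(n)/2$. Then
\[
\dimh\Lambda_{\lambda,\xi}(z,w)=\tfrac12\dimh\Lambda,\qquad\text{whereas}\qquad\limsup_{n\to\infty}s_n=\tfrac23\dimh\Lambda .
\]
\end{theorem}

The discrepancy arises because the points constructed in \cite[\S4.2]{AJW} are only shown to hit the targets enlarged by a constant factor, and such an enlargement can change the dimension. The repair is to use grid rectangles which lie \emph{inside} the target in place of those which cover it. This gives an exact formula under precisely the hypotheses of \cite{AJW} (Theorem~\ref{main}). We also prove the original formula, for grid targets always and for the true targets under mild conditions (Theorem~\ref{original}).

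The proof rests on the fact that, in digits, a grid rectangle is a product set, and so is a non-empty intersection of preimages of grid rectangles. The dimension of a product set is found by counting its prefixes. This last idea is classical; see \cite{FWW} and \cite[Chapter 1]{BP}. From \cite{AJW} we keep two standard devices: covering each target at its best scale, and spreading mass evenly over points which hit the targets at sparse times. However, we define the exponent of a target as a minimum over \emph{all} scales. The lower bound then becomes the single inequality \eqref{key}, in which rows, centres and side lengths do not appear. It replaces the three rules defining the measure, and the estimates in three ranges of radii, in \cite[\S4.2]{AJW}. The case analysis of carries in \cite[Lemma 3.3]{AJW} also disappears. We use no mass transference principle, such as those of \cite{KR,He} or the one applied in \cite{D}, and no result of \cite{AJW}.

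The results are stated in \S\ref{statements}, and \S\ref{prelims} contains two facts about codings. The general theorems are proved in \S\ref{proofs} and the special case in \S\ref{specialproof}. Theorem~\ref{example} is proved in \S\ref{remarks}.

\subsection{The setting}\label{setting}

Let $b\ge2$ be an integer and let $J\subsetneq\{0,\dots,b-1\}^2$ have at least two elements. \emph{All logarithms are to base $b$.} Write $\Sigma=J^{\N}$, let $\sigma$ be the left shift, and put $\Pi(\omega)=\sum_{i\ge1}\omega_ib^{-i}\in[0,1]^2$. The carpet is $\Lambda=\Pi(\Sigma)$, and its dimension is $\gamma=\log\#J$. The $a$th row of $J$ is $J_2(a)=\{(u,v)\in J:v=a\}$.

We call $\omega$ a \emph{coding} of $\Pi(\omega)$. Let $\bar\Sigma\subseteq\Sigma$ contain exactly one coding of each point of $\Lambda$. A particular choice is made in \cite{AJW}, but any choice will do here. Define $T:\Lambda\to\Lambda$ by $T(\Pi\omega)=\Pi(\sigma\omega)$ for $\omega\in\bar\Sigma$.

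Fix $(z,w)\in\Lambda$, with coding $(z_i,w_i)_{i\in\N}\in\bar\Sigma$, and positive integers $\lambda(n)\le\xi(n)$ with $\lambda(n)\to\infty$. The targets and the shrinking target set are
\begin{gather*}
R_n=[z-b^{-\lambda(n)},z+b^{-\lambda(n)}]\times[w-b^{-\xi(n)},w+b^{-\xi(n)}],\\
\Lambda_{\lambda,\xi}(z,w)=\{p\in\Lambda:T^np\in R_n\text{ for infinitely many }n\}.
\end{gather*}

\section{Statements of results}\label{statements}

\subsection{A special case}

For regular data the dimension has a closed form. The following is the formula of \cite[Theorem 2.1]{AJW}, which is unaffected by the correction.

\begin{theorem}\label{special}
Suppose that $\lambda(n)/n\to\lambda_*$ and $\xi(n)/n\to\xi_*<\infty$. Suppose also that each digit $a$ has a limiting frequency $p_a$ in $(w_i)_{i\in\N}$, with $p_0,p_{b-1}<1$. Put $\gamma_2=\sum_{a:\,p_a>0}p_a\log\#J_2(a)$. Then
\[
\dimh\Lambda_{\lambda,\xi}(z,w)=\min\left\{\frac{\gamma}{1+\lambda_*},\ \frac{\gamma+(\xi_*-\lambda_*)\gamma_2}{1+\xi_*}\right\}.
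\]
\end{theorem}

\subsection{The general result}\label{general}

\begin{definition}
A \emph{box} is a set $B=\prod_{i\ge1}B_i\subseteq\Sigma$, where $\emptyset\ne B_i\subseteq J$ and $B_i=J$ for all large $i$. For $n\in\N$ put
\begin{equation}\label{dn}
d_n(B)=\min_{j\ge0}\frac{n\gamma+L_j(B)}{n+j},\qquad\text{where}\quad L_j(B)=\sum_{i=1}^j\log\#B_i .
\end{equation}
\end{definition}

The fraction in \eqref{dn} is an average of $n+j$ numbers from $[0,\gamma]$. A further term equal to $\gamma$ cannot lower it, so the minimum exists.

For a finite, possibly empty, string $\alpha$ of digits from $\{0,\dots,b-1\}$, let $I_\alpha\subseteq[0,1]$ be the closed interval of numbers having an expansion which begins with $\alpha$. For two strings $\alpha,\beta$ let
\[
[\alpha,\beta]=\{(x_i,y_i)_{i\in\N}\in\Sigma:\ (x_i)\text{ begins with }\alpha\text{ and }(y_i)\text{ begins with }\beta\}.
\]
This set is either empty or a box, and $\Pi$ maps it into $I_\alpha\times I_\beta$. Here is the corrected form of \cite[Theorem 2.6]{AJW}.

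\begin{theorem}\label{main}
Let $t_n=\sup\{d_n([\alpha,\beta]):[\alpha,\beta]\ne\emptyset,\ I_\alpha\times I_\beta\subseteq R_n\}$. Then
\[
\dimh\Lambda_{\lambda,\xi}(z,w)=\limsup_{n\to\infty}t_n .
\]
\end{theorem}

The supremum always includes the \emph{central box} $C^{(n)}=[z_1\dots z_{\lambda(n)},\,w_1\dots w_{\xi(n)}]$.

We now recall the original formula. Call two strings of equal length \emph{neighbours} if, read as integers in base $b$, they differ by at most $1$. Distinct neighbours are exactly the pairs
\begin{equation}\label{carry}
u\ a\ \underbrace{(b-1)\cdots(b-1)}_{r}\qquad\text{and}\qquad u\ (a+1)\ \underbrace{0\cdots0}_{r},
\end{equation}
where $u$ is a string, $a<b-1$ is a digit and $r\ge0$. Let $\cM_n$ consist of the non-empty sets $[\alpha,\beta]$ in which $\alpha$ is a neighbour of $z_1\dots z_{\lambda(n)-1}$ and $\beta$ is a neighbour of $w_1\dots w_{\xi(n)-1}$. There are between one and nine of them. Put
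\begin{gather*}
M_n=\Big\{\omega\in\bar\Sigma:\sigma^n\omega\in\bigcup_{B\in\cM_n}B\Big\},\qquad
A_{n,j}=\max_{(x_i,y_i)_i\in M_n}\ \sum_{i=\lambda(n)}^{j}\log\#J_2(y_{n+i}),\\
s_n=\min_{\lambda(n)\le j\le\xi(n)}\frac{n\gamma+A_{n,j}}{n+j}.
\end{gather*}
By \eqref{carry}, $M_n$ is the set of \cite[Definition 2.5]{AJW}, so $s_n$ is the number in \cite[Theorem 2.6]{AJW}. That theorem asserts \eqref{ajw} below with no extra condition. Finally, let $r(k)$ be the largest $r$ such that $w_1\dots w_k$ ends in $r$ copies of $0$ or in $r$ copies of $b-1$.

\begin{theorem}\label{original}
In all cases $\dimh\Pi(\limsup_n M_n)=\limsup_n s_n$, and
\begin{equation}\label{sandwich}
\dimh\Lambda_{\lambda,\xi}(z,w)\le\limsup_{n\to\infty}s_n\le\dimh\Lambda_{\lambda-2,\xi-2}(z,w).
\end{equation}
Moreover,
\begin{equation}\label{ajw}
\dimh\Lambda_{\lambda,\xi}(z,w)=\limsup_{n\to\infty}s_n
\end{equation}
holds under any one of the following conditions.
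\begin{enumerate}[(a)]
\item Both $\lambda(n)/n$ and $\xi(n)/n$ have positive finite limits, or both $\lambda(n)$ and $\xi(n)$ are strictly increasing.
\item $\#J_2(0)=\#J_2(b-1)$, or one of these two rows is empty, or $w\in\{0,1\}$.
\item $r(k)/k\to0$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{prelims}

Let $\Sigma_0$ be the set of sequences in which every element of $J$ occurs infinitely often. The next lemma is the reason that the choice of $\bar\Sigma$ does not matter.

\begin{lemma}\label{coding}
\begin{enumerate}[(i)]
\item Every $p\in\Lambda$ has a coding $\omega$ with $T^np=\Pi(\sigma^n\omega)$ for all $n\ge0$.
\item Each $\omega\in\Sigma_0$ is the only coding of $\Pi\omega$. Hence $\omega\in\bar\Sigma$, and $T^n(\Pi\omega)=\Pi(\sigma^n\omega)$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\omega_{n+1}$ be the first term of the coding of $T^np$ in $\bar\Sigma$, and iterate the identity $T^np=(\omega_{n+1}+T^{n+1}p)/b$.

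(ii) Consider either coordinate. If all elements of $J$ have the same digit there, all codings agree in that coordinate. Otherwise the digits of $\omega$ in that coordinate are not eventually constant, so the number they represent has no other expansion.
\end{proof}

For $F\subseteq\Sigma$ let $N_m(F)$ be the number of words of length $m$ which begin some element of $F$. Words of length $m$ correspond to distinct closed grid squares of side $b^{-m}$, and $N_m(F)$ of these squares cover $\Pi(F)$. For a box $B$ we have $\sigma^{-n}B=J^n\times B$, so \eqref{dn} says that
\begin{equation}\label{count}
d_n(B)=\min_{m\ge n}\frac{\log N_m(\sigma^{-n}B)}{m}.
\end{equation}

\section{Proofs of Theorems \ref{main} and \ref{original}}\label{proofs}

Both theorems come from the following statement.

\begin{proposition}\label{boxes}
For each $n$ let $\cF_n$ be a non-empty family of boxes. Suppose there is a constant $K$ such that, for all $n$ and $j$, the tuple $(B_1,\dots,B_j)$ takes at most $K(j+1)^2$ values as $B$ ranges over $\cF_n$. Let
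\[
E=\Big\{\omega\in\Sigma:\sigma^n\omega\in\bigcup_{B\in\cF_n}B\text{ for infinitely many }n\Big\},\qquad
d=\limsup_{n\to\infty}\sup_{B\in\cF_n}d_n(B).
\]
Then $\dimh\Pi(E)=\dimh\Pi(E\cap\Sigma_0)=d$.
\end{proposition}

\subsection{Upper bound}

Let $s>t>d$. For all large $n$, by \eqref{count}, each $B\in\cF_n$ has some $j\ge0$ for which $\Pi(\sigma^{-n}B)$ is covered by at most $b^{t(n+j)}$ squares of side $b^{-(n+j)}$. These squares depend only on $n$ and $(B_1,\dots,B_j)$. Those arising from all $n\ge n_0$ cover $\Pi(E)$, and the $s$th powers of their sides sum to at most
\[
\sum_{n\ge n_0}\sum_{j\ge0}K(j+1)^2\,b^{-(s-t)(n+j)}.
\]
This tends to $0$ as $n_0\to\infty$. Hence $\dimh\Pi(E)\le d$.

\subsection{Lower bound}

We may assume that $d>0$. Let $0<s<t<d$ and $\ell_0=0$. For $k=1,2,\dots$ choose a time $n_k$ and a box $B^{(k)}\in\cF_{n_k}$ with
\[
n_k>\ell_{k-1},\qquad (t-s)n_k\ge\gamma\ell_{k-1},\qquad d_{n_k}(B^{(k)})\ge t,
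\]
and then choose $\ell_k>n_k$ so that $F_k=\sigma^{-n_k}B^{(k)}$ restricts only places in $(n_k,\ell_k]$. These ranges are disjoint, so $F=\bigcap_kF_k\subseteq E$ is a product of non-empty subsets of $J$. If $n_k\le m<n_{k+1}$, then $F$ and $F_k$ have the same factors at all places in $(\ell_{k-1},m]$. By \eqref{count},
\begin{equation}\label{key}
N_m(F)\ \ge\ b^{-\gamma\ell_{k-1}}N_m(F_k)\ \ge\ b^{-(t-s)m}\,b^{tm}\ =\ b^{sm}.
\end{equation}

Let $\mu$ be the product of the uniform probability measures on the factors of $F$. The places $n_1,n_2,\dots$ are unrestricted, so $\mu(F\cap\Sigma_0)=1$. A set $U$ with $b^{-m-1}\le\diam U<b^{-m}$ meets at most four grid squares of side $b^{-m}$. For open $U$ and $m\ge n_1$, \eqref{key} therefore gives
\[
\mu(\Pi^{-1}U)\le 4/N_m(F)\le4b^s(\diam U)^s.
\]
Summing, every cover of $\Pi(E\cap\Sigma_0)$ by small open sets satisfies $\sum(\diam U)^s\ge1/(4b^s)$; this step is the usual mass distribution principle. Hence $\dimh\Pi(E\cap\Sigma_0)\ge s$, and Proposition~\ref{boxes} is proved.\qed

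\subsection{Proof of Theorem \ref{main}}

Let $\cF_n$ consist of the boxes $[\alpha,\beta]$ for which $I_\alpha$ and $I_\beta$ are maximal among the grid intervals contained in the respective sides of $R_n$. Every box in the definition of $t_n$ lies in one of these, and enlarging a box cannot decrease $d_n$. So $t_n=\sup_{B\in\cF_n}d_n(B)$.

If $\alpha'$ is a proper prefix of such an $\alpha$, then $I_{\alpha'}$ meets the horizontal side of $R_n$ but is not contained in it. It therefore contains an endpoint of that side, so there are at most four such $\alpha'$ of each length. Thus the strings $\alpha$ have, in total, at most $1+4bj$ prefixes of length at most $j$. The same holds for $\beta$. So $(B_1,\dots,B_j)$ takes at most $(1+4bj)^2$ values, and Proposition~\ref{boxes} applies. It remains to show that
\[
\Pi(E\cap\Sigma_0)\subseteq\Lambda_{\lambda,\xi}(z,w)\subseteq\Pi(E).
\]

The first inclusion follows from Lemma~\ref{coding}(ii). Every coding of a point interior to $R_n$ lies in a box of $\cF_n$, since its long prefixes give squares inside $R_n$. The second inclusion thus follows from Lemma~\ref{coding}(i), once we know that $T^np\in\partial R_n$ for only finitely many $n$.

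To see this, let $x^{(n)}\in[0,1]$ be the first coordinate of $T^np$, so that $x^{(n)}\equiv b^nx^{(0)}\pmod 1$. Suppose that $|x^{(n)}-z|=b^{-\lambda(n)}$ for infinitely many $n$. Two such times $n<n'$ show that $(b^{n'}-b^n)x^{(0)}$ is rational. Then $x^{(0)}$ is rational and $x^{(n)}$ takes only finitely many values, contradicting $\lambda(n)\to\infty$. The second coordinate is treated in the same way.\qed

\subsection{Proof of Theorem \ref{original}}

We first express $s_n$ in terms of $d_n$. Implied constants depend only on $b$.

\begin{lemma}\label{compare}
We have $s_n=\max_{B\in\cM_n}d_n(B)+O(1/n)$.
\end{lemma}

\begin{proof}
Let $n$ be large. For $B=[\alpha,\beta]\in\cM_n$ we have
\begin{equation}\label{factors}
\#B_i=\begin{cases}1,& i<\lambda(n),\\ \#J_2(\beta_i),&\lambda(n)\le i<\xi(n),\\ \#J,& i\ge\xi(n).\end{cases}
\end{equation}
Each $\sigma^{-n}B$ meets $\Sigma_0\subseteq\bar\Sigma$, so $A_{n,j}=\max_{B\in\cM_n}L_j(B)+O(1)$ for $\lambda(n)\le j\le\xi(n)$.

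One box $B^*$ nearly attains this maximum for every $j$. Indeed, delete the last digit of each $\beta$ that occurs. Three consecutive integers have at most two quotients on division by $b$, so we are left with one string or with a pair \eqref{carry}. In the first case take any $B^*\in\cM_n$. In the second, take one whose string in \eqref{carry} has its run in the larger of the rows $J_2(0)$ and $J_2(b-1)$, choosing either in a tie. For each $B\in\cM_n$ we then have $\#B_i\le\#B^*_i$ for all but at most two $i$. Hence
\[
A_{n,j}=L_j(B^*)+O(1)\qquad\text{and}\qquad\max_{B\in\cM_n}d_n(B)=d_n(B^*)+O(1/n).
\]
By \eqref{factors}, the average in \eqref{dn} for $B^*$ decreases up to $j=\lambda(n)-1$ and does not decrease after $j=\xi(n)$. It changes by at most $\gamma/n$ in one step. So restricting its minimum to $\lambda(n)\le j\le\xi(n)$ costs only $O(1/n)$.
\end{proof}

Apply Proposition~\ref{boxes} with $\cF_n=\cM_n$ and $K=9$. By Lemma~\ref{compare}, both $\Pi(E\cap\Sigma_0)$ and $\Pi(E)$ have dimension $\limsup s_n$. So does $\Pi(\limsup M_n)=\Pi(E\cap\bar\Sigma)$, which lies between them.

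Let $R_n^+$ be $R_n$ dilated by the factor $b^2$ about its centre. The intervals of two strings of length $l$ meet if the strings are neighbours, and are at least $b^{-l}$ apart otherwise. Thus every coding of a point of $R_n$ lies in a box of $\cM_n$. Also, since $2b\le b^2$, we have $I_\alpha\times I_\beta\subseteq R_n^+$ for each pair $\alpha,\beta$ in the definition of $\cM_n$. Lemma~\ref{coding} now gives
\[
\Lambda_{\lambda,\xi}(z,w)\subseteq\Pi(E)\qquad\text{and}\qquad\Pi(E\cap\Sigma_0)\subseteq\Lambda_{\lambda-2,\xi-2}(z,w),
\]
which proves \eqref{sandwich}.

For \eqref{ajw} it suffices, by Theorem~\ref{main}, to show that $\limsup t_n\ge\limsup s_n$. For large $n$, choose $B=[\alpha,\beta]\in\cM_n$ with $d_n(B)=s_n+O(1/n)$.

\smallskip
\emph{Condition (a).} If the limits exist, fix $\theta\in(0,1)$ and put $n'=\lfloor\theta n\rfloor$. If the sequences are strictly increasing, put $n'=n-2$. For large $n$ we have $R_n^+\subseteq R_{n'}$, so
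\[
t_{n'}\ge d_{n'}(B)\ge\frac{n'}{n}\,d_n(B).
\]
Let $n\to\infty$ and, in the first case, then let $\theta\to1$.

\smallskip
\emph{Conditions (b) and (c).} Since $t_n\ge d_n(C^{(n)})$, it is enough to prove that
\begin{equation}\label{central}
s_n=d_n(C^{(n)})+o(1).
\end{equation}
Put $k=\xi(n)-1$. Apart from the two places $\lambda(n)$ and $\xi(n)$, the factors of $B$ and $C^{(n)}$ can differ in size only at places $i\le k$ with $\#J_2(\beta_i)\ne\#J_2(w_i)$. If there are any, then $\beta$ and $w_1\dots w_k$ form a pair \eqref{carry} with $r\le r(k)$. Under (b) there is at most one such place, because either the two extreme rows have equal size or $r=0$ is forced. Under (c) all such places lie in $[k-r(k),k]$, so they change each average in \eqref{dn} by at most $\gamma(r(k)+1)/(n+k-r(k))$, which tends to $0$. In both cases \eqref{central} follows.\qed

\section{Proof of Theorem \ref{special}}\label{specialproof}

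As in \cite[\S5]{AJW}, the frequencies rule out long runs. Suppose that $w_1\dots w_k$ ends in $r$ copies of $a\in\{0,b-1\}$. Counting the digits other than $a$ gives $(1-p_a)k=(1-p_a)(k-r)+o(k)$, so $r=o(k)$. Thus (c) holds, and by \eqref{ajw} and \eqref{central} the dimension is $\limsup d_n(C^{(n)})$. Since $\sum_{i\le k}\log\#J_2(w_i)=k\gamma_2+o(k)$,
\begin{align*}
d_n(C^{(n)})&=\min_{\lambda(n)\le j\le\xi(n)}\frac{n\gamma+\sum_{\lambda(n)<i\le j}\log\#J_2(w_i)}{n+j}\\
&=\min_{\lambda(n)\le j\le\xi(n)}\frac{n\gamma+(j-\lambda(n))\gamma_2}{n+j}+o(1).
\end{align*}
The last fraction is monotonic in $j$, so it is least at $j=\lambda(n)$ or $j=\xi(n)$. Letting $n\to\infty$ gives the theorem.\qed

\section{Further remarks}\label{remarks}

\subsection{The counterexample: proof of Theorem \ref{example}}

Here $\gamma=\log_35<3/2$, and the rows $0,1,2$ have sizes $1,1,3$. Let $n>4$ and $m=\xi(n)$. Then $w_{m/4}=w_m=2$, and the digits of $w$ between these two places are $0$.

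We first find the dimension. Put $q=\sum_{i\le m/4}w_i3^{-i}$, so that $2\cdot3^{-m}<w-q<3\cdot3^{-m}$. Let $(x,y)\in\Lambda\cap R_n$ have a coding $(x_i,y_i)_{i\in\N}$. Then $q<y<q+3^{2-m}$, which forces $y_i=0$ for $m/4<i\le m-2$. As $J_2(0)=\{(0,0)\}$, we have $x_i=0$ at these places too. Also $x\le3^{-m/2}$ gives $x_i=0$ for $i\le m/4$. Thus $\Lambda\cap R_n$ lies in a single square of side $3^{2-m}$, and $T^{-n}(R_n)$ is covered by $5^n$ squares of side $3^{2-m-n}\le3^{2-2n}$. Since $\sum_n5^n3^{-2ns}<\infty$ for $s>\gamma/2$, we get $\dimh\Lambda_{\lambda,\xi}(z,w)\le\gamma/2$. This bound does not depend on our other results. Equality follows from Theorem~\ref{main}, because $t_m\ge d_m(C^{(m)})\ge\gamma/2$.

We now find $\limsup s_n$. The string $\beta=w_1\dots w_{m/4-1}\,1\,2\cdots2$ of length $m-1$ is a neighbour of $w_1\dots w_{m-1}$. Together with $\alpha=0\cdots0$ it gives a box of $\cM_n$, although $I_\alpha\times I_\beta$ misses $R_n$. Hence $A_{n,j}=j-m/2+1$ for $m/2\le j\le m$. Taking $n=m$ and using $2\gamma/3<1$, we obtain
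\[
s_m\ge\min_{h\ge0}\frac{m\gamma+h}{3m/2+h}=\frac{2\gamma}{3}.
\]
For every $n$, the choice $j=\lambda(n)\ge n/2$ gives $s_n\le2\gamma/3+1/n$. So $\limsup s_n=2\gamma/3$.\qed

\subsection{Moving centres}

In the proof of Theorem~\ref{main}, the particular centre and side lengths of $R_n$ were used only to see that $\cF_n\neq\emptyset$ and to discard $\partial R_n$. The same formula therefore holds, with the same proof, for every sequence of open axis-parallel rectangles which meet $\Lambda$.

\end{document}
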